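\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cone}{cone}
\newcommand{\ger}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\jb}[2]{{#1}\,\Box\,{#2}^*}
\newcommand{\sle}{\leqslant}
\newcommand{\sge}{\geqslant}

\begin{document}

\title{A Normal Form for Minimal Invariant Cones, their Faces, and the
Boundary Strata of Ol'shanski\u\i{} Semigroups}
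\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lie algebra of the automorphism group $G$ of an irreducible bounded
symmetric domain carries a minimal invariant convex cone $\Omega^-$, whose
faces govern the boundary of the Ol'shanski\u\i{} semigroup $G\exp i\Omega^-$.
Alldridge stated a classification of these faces by pairs of tripotents. We
show that it is false as stated: up to conjugacy, the list is complete only for
$\ger{sp}(2r,\R)$, and in general there are faces which are not exposed.

We prove the corrected theorem, for all domains, by a short argument based on a
normal form for the elements of $\Omega^-$. It gives all faces, their spans,
their conjugacy classes, and a criterion for exposedness. The resulting strata
of the cone and of the semigroup are equivariant fibre bundles for a maximal
compact subgroup.
\end{abstract}

\setcounter{section}{-1}
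\section{Introduction}

\noindent
By a theorem of Wolf and Kor\'anyi \cite{WK}, the closure of a bounded
symmetric domain $D=G/K$ is a finite union of $G$-orbits, each of which is
fibred over a homogeneous space of $K$ by relatively open convex faces. Convex
hulls of adjoint orbits of compact groups behave similarly. Biliotti, Ghigi and
Heinzner \cite{BGH} read off their faces from a polytope in a Cartan
subalgebra, and hence from the subdiagrams introduced by Satake \cite{Sat}.

\medskip\noindent
The programme of Gel'fand and Gindikin \cite{GG} leads to a non-compact version
of this question. Let $D$ be irreducible of rank $r$. The invariant convex
cones in the Lie algebra $\g$ of $G$ were determined by Vinberg,
Ol'shanski\u\i{} and Paneitz \cite{Vin,Ols,Pan}. Up to sign, there is a
smallest one, $\Omega^-$, and the boundary of the complex semigroup
$\Gamma=G\exp i\Omega^-$ is built from its faces.

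These faces are the subject of Alldridge's paper \cite{All}, and we know of no
other treatment of them. He attaches a face $F^-_{e,c}$ to any two tripotents
$c\sle e$ of the Jordan triple $Z$ of $D$. His main theorem and its two
companions \cite[\S\S\,3.4, 4.2]{All} assert that
\begin{itemize}
\item[(a)] the $F^-_{e,c}$ are all the faces of $\Omega^-$;
\item[(b)] all faces of $\Omega^-$ are exposed;
\item[(c)] the pair $(\rk e,\rk c)$ classifies the $F^-_{e,c}$ under $G$ as
well as under $K$;
\item[(d)] the conjugacy classes of faces cut $\Omega^-$ and $\Gamma$ into
$K$-equivariant fibre bundles, and these are the $K$-orbit types.
\end{itemize}
\emph{In this form the theorem is false, so what we prove is a corrected
version.} Assertion (a) already fails for the unit ball of $\C^2$
(Example~\ref{ex:ball}). Even up to conjugacy, it holds only for
$\g\cong\ger{sp}(2r,\R)$. Assertion (b) holds for the $F^-_{e,c}$, but fails in
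general, namely for $\ger{so}^*(2n)$, $n\sge5$, and for the two exceptional
algebras. Assertion (c) is correct. The strata in (d) are fibre bundles, but
they need not be orbit types.

The correction consists in replacing the Peirce space $Z_0(e)$ by the kernel
$I$ of an arbitrary positive triple derivation. Each pair $(c,I)$ with
$I\subset Z_0(c)$ defines an explicit face $\Phi_{c,I}$, and
$F^-_{e,c}=\Phi_{c,Z_0(e)}$. We show that every face is conjugate to some
$\Phi_{c,I}$, list the conjugacy classes in terms of Dynkin diagrams, and
decide which faces are exposed (Theorem~\ref{th:main}). The bundle structure of
the strata follows (Theorems~\ref{th:cone-strata} and \ref{th:semigroup}).

The method of \cite{All} is to determine the Lie algebra spanned by an unknown
face. This calls for the structure theory of Lie algebras with invariant cones,
the classification of nilpotent orbits in $\Omega^-$ by Cayley triples, and
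separate arguments for reductive and non-reductive algebras. We need none of
these. A face is determined by any one point of its relative interior, and we
bring that point to a normal form by solving two minimum problems.

\medskip\noindent
The paper is arranged as follows. Section 1 recalls the textbook facts on
Jordan triples that we use, and introduces the subspaces $I$. They are inner
ideals; for the classification of inner ideals of simple Lie algebras, see
\cite{DFGG}.

Section 2 treats the semi-simple and the principal faces. The elements $X_e$,
the principal faces, and the limit argument of Lemma~\ref{lem:basic}(i) are
taken from \cite{All}, and Proposition~\ref{prop:cone} is known
\cite{Vin,Pan,All}; all that we need is proved here. The reduction to a
polyhedral cone in Proposition~\ref{prop:semisimple} is modelled on \cite{BGH}.
Lemma~\ref{lem:square} is a variant of the Reduction Theorem of Neeb and Oeh
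\cite{NO}, for which we give a direct proof.

Section 3 contains the normal form, the classification, and the
counterexamples. For $\ger{sp}(2r,\R)$, the normal form is Williamson's
\cite{Wil} for semi-definite quadratic forms. Its nilpotent case is known from
\cite{HNO} (see also \cite{All}), and the Jordan components of elements of
invariant cones are studied in \cite{NO}. Minimising along an orbit is a
familiar device from invariant theory \cite{KN}. Section 4 deals with the
strata of $\Omega^-$ and $\Gamma$.

\section{Jordan triples and their extremal subtriples}

\subsection{Domains, tripotents, and gradings}

Our notation is close to that of \cite{All}. The facts about triples are from
\cite[\S\S\,2--5]{Loos}.

\paragraph{The Lie algebra}
We realise $D$ as the unit ball of a simple Hermitian Jordan triple $Z$, with
product $\{uv^*w\}=(\jb uv)w$. Let $G$ be the identity component of the
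automorphism group of $D$, and $K$ that of the automorphism group of $Z$. We
write $gx$ for $\Ad(g)x$. The algebra $\g$ is simple, with Cartan decomposition
$\ger k\oplus\ger p$. Here $\ger k$ consists of the triple derivations,
$\ger p=\{\xi_u\mid u\in Z\}$ is a real linear copy of $Z$, and
\begin{equation}\label{eq:bracket}
[\delta,\xi_u]=\xi_{\delta u}\ ,\quad [\xi_u,\xi_v]=2(\jb uv-\jb vu)
\qquad(\delta\in\ger k,\ u,v\in Z)\ .
\end{equation}
The element $h_Z=i\,\mathrm{id}_Z$ spans the $K$-fixed vectors in $\g$, its
centraliser is $\ger k$, and $\vartheta=\Ad(\exp\pi h_Z)$ is the Cartan
involution.

Let $(\cdot|\cdot)$ be the $K$-invariant inner product on $Z$ for which
primitive tripotents have length one. Let $\beta$ be the negative multiple of
the Killing form such that $\beta(\xi_u,\xi_v)=-4\,\mathrm{Re}\,(u|v)$. The
symbol $\perp$ always refers to $\beta$. The form $\beta(x,\vartheta y)$ is an
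inner product on $\g$, for which $\ad\ger p$ consists of symmetric operators.

\paragraph{Tripotents}
For a tripotent $e=\{ee^*e\}$, the self-adjoint operator $\jb ee$ has
eigenspaces $Z_\lambda(e)$, $\lambda=0,\frac12,1$. One has $Z_1(e)=\{eZ^*e\}$
and
\begin{equation}\label{eq:peirce}
\jb uv=\jb vu=0\quad\text{for all }u\in Z_1(e),\ v\in Z_0(e)\ .
\end{equation}
A tripotent $d$ is \emph{orthogonal} to $e$ if $d\in Z_0(e)$; then $e+d$ is a
tripotent, and one writes $e\sle e+d$. One calls $e$ \emph{primitive} if
$\dim Z_1(e)=1$. Any subtriple is spanned by its tripotents, and any tripotent
$e$ is a sum of $\rk e$ orthogonal primitive tripotents in $Z_1(e)$. The group
$K$ is transitive on the sequences of orthogonal primitive tripotents of a
given length, and the maximal length is $r$. Finally, if $v=\{ev^*e\}$, then
$v=\sum\lambda_je_j$ with real $\lambda_j$ and orthogonal primitive $e_j$ of sum
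$e$. This is the spectral theorem for Euclidean Jordan algebras
\cite[Theorem~III.1.2]{FK}.

\paragraph{Gradings}
For a tripotent $e$, put
\[
t_e=i\,\jb ee\in\ger k\ ,\quad X_e=t_e+\tfrac12\xi_{-ie}\ .
\]
Then $kX_e=X_{ke}$ for $k\in K$, $X_e+X_{-e}=2t_e$, and $X_{e+d}=X_e+X_d$ for
orthogonal $e,d$. From \eqref{eq:bracket}, we get $[\xi_e,\xi_{-ie}]=4t_e$, and
hence
\begin{gather}
[\xi_e,X_{\pm e}]=\pm2X_{\pm e}\ ,\quad[X_{-e},X_e]=\xi_e\ ,\label{eq:sl2}\\
\beta(\delta,X_e)=\tfrac14\beta(\xi_{\delta e},\xi_{-ie})=(-i\delta e|e)
\quad\text{for all }\delta\in\ger k\ .\label{eq:pairing}
\end{gather}
The eigenspaces $\g^e[j]$ of $\ad\xi_e$ form a grading with $-2\sle j\sle2$
\cite[Lemma~9.14]{Loos}. We write $x_j$ for the components of $x\in\g$. Put
\[
\ger h^e=\g^e[1]\oplus\g^e[2]\ ,\quad\ger q^e=\g^e[0]\oplus\ger h^e\ ,\quad
\ger p^e=\ger p\cap\g^e[0]\ .
\]
By \eqref{eq:sl2} and $\ger{sl}_2$-theory, the centraliser of $X_e$ lies in
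$\ger q^e$, and $\ad X_{-e}$ is injective on $\ger h^e$. Since $\ger q^e$ is
parabolic, the map
\begin{equation}\label{eq:horo}
K\times\ger p^e\times\ger h^e\to G:(k,p,n)\mapsto k\exp p\exp n
\end{equation}
is a diffeomorphism \cite[\S\,VII.7]{Kna}. As $h_Z-t_e$ annihilates $e$, the
components of $2h_Z$ in degrees $-2,0,2$ are given by
\begin{equation}\label{eq:h}
2h_Z=X_{-e}+2(h_Z-t_e)+X_e\ .
\end{equation}

\begin{lemma}\label{lem:top}
The space $\g^e[2]$ consists of the sums $\sum\lambda_jX_{e_j}$, where
$\lambda_j\in\R$ and the $e_j$ are orthogonal primitive tripotents of sum $e$.
\end{lemma}

\begin{proof}
By \eqref{eq:bracket}, an element $x=\delta+\frac12\xi_{-iv}$ has degree $2$
if and only if $2\delta=i(\jb ev+\jb ve)$ and $\delta e=iv$. The given sums
satisfy these equations. Conversely, the equations imply
$2v=\{ev^*e\}+\{ee^*v\}$, so that $v\in Z_1(e)$ and $v=\{ev^*e\}$. Writing
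$v=\sum\lambda_je_j$, we obtain $x=\sum\lambda_jX_{e_j}$.
\end{proof}

\subsection{Extremal subtriples}

\begin{definition}
A derivation $\eta\in\ger k$ is \emph{positive} if the operator $-i\eta$ on $Z$
is positive semi-definite. Its kernel is then called an \emph{extremal
subtriple}.
\end{definition}

For example, $Z_0(e)=\ker t_e$ is extremal.

\begin{lemma}\label{lem:inner}
An extremal subtriple $I$ satisfies $\{IZ^*I\}\subset I$. Its primitive
tripotents are exactly the primitive tripotents of $Z$ which lie in $I$, and
they span $I$.
\end{lemma}

\begin{proof}
Let $I=\ker\eta$, $u,w\in I$, and $\eta v=i\mu v$ with $\mu\sge0$. Then
$\eta\{uv^*w\}=-i\mu\{uv^*w\}$, so $\{uv^*w\}$ lies in $I$ if $\mu=0$ and
vanishes otherwise. In particular, $Z_1(e)\subset I$ for each tripotent
$e\in I$, which gives the remaining claims.
\end{proof}

\paragraph{Dynkin diagrams}
Let $\ger t$ be a Cartan subalgebra of $\ger k$, and hence of $\g$. The roots
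of $\g_\C$ have a base $\Pi$ with just one non-compact root $\alpha_0$, such
that $\Pi\setminus\{\alpha_0\}$ is a base for $\ger k_\C$, and the weights of
$\ger t$ on $Z$ are the positive roots whose support contains $\alpha_0$
\cite[\S\,VII.9]{Kna}. Call $J\subset\Pi$ \emph{admissible} if it is empty, or
if it is connected and contains $\alpha_0$. Let $Z^J\subset Z$ be the sum of
the weight spaces for the roots supported in $J$. For a subtriple $I$, let
$\g_I$ be the subalgebra generated by the $\xi_u$, $u\in I$.

\begin{proposition}\label{prop:dynkin}
The $Z^J$, $J$ admissible, are extremal, and each extremal subtriple $I$ is
$K$-conjugate to exactly one of them. If $I\neq0$, then $\g_I$ is simple with
Dynkin diagram $J$.
\end{proposition}

\begin{proof}
Up to $K$, any $\eta\in\ger k$ lies in $\ger t$ and satisfies
$-i\alpha(\eta)\sge0$ for $\alpha\in\Pi\setminus\{\alpha_0\}$. It is then
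positive if and only if the same holds for $\alpha_0$. Roots have connected
support. So in this case $\ker\eta=Z^J$, where $J$ is the component of
$\alpha_0$ in $\{\alpha\in\Pi\mid\alpha(\eta)=0\}$, or $J=\varnothing$ if
$\alpha_0(\eta)\neq0$. Every admissible $J$ occurs.

For $J\neq\varnothing$, the root spaces for $\pm J$ generate the
complexification of a simple $\vartheta$-stable subalgebra of $\g$. This
subalgebra is generated by its intersection with $\ger p$, so it equals
$\g_{Z^J}$. In particular, $Z^J$ determines $J$. All the $Z^J$ are stable under
the negative Borel subgroup of $K_\C$, which has at most one fixed point in any
$K_\C$-orbit of a Grassmannian. Hence no two of them are conjugate.
\end{proof}

Let $I\neq0$ be extremal. Since $\g_I$ is simple, restriction to $I$ identifies
it with the Lie algebra of the domain $D\cap I$, compatibly with $\xi_u$, $X_e$
and $\beta$. \emph{Thus whatever we prove for $Z$ also holds for $I$.} Let
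$h_I\in\g_I$ be the analogue of $h_Z$, and $G_I$ the analytic subgroup for
$\g_I$. For $I=0$, put $h_I=0$.

\section{Semi-simple faces and principal faces}

\subsection{The minimal and the maximal cone}

\paragraph{Faces}
A \emph{face} of a closed convex cone $C$ is a convex subcone $F$ such that
$x,y\in C$ and $x+y\in F$ imply $x,y\in F$. It is \emph{exposed} if it is the
zero set in $C$ of a linear form which is non-negative on $C$. We use the
following standard facts \cite[\S\S\,18--19]{Roc}. A face of a face is a face.
A face is the intersection of $C$ with its span. The smallest face containing
$x$ is the unique face $F$ whose relative interior $F^\circ$ contains $x$. A
polyhedral cone has finitely many faces, all exposed, and a polyhedral dual.
Note also that if a compact linear group preserves $F$, then the average of a
point of $F^\circ$ lies in the convex set $F^\circ$.

\paragraph{Invariant cones}
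The \emph{minimal cone} $\Omega^-$ is the closed convex cone generated by
$Gh_Z$. The \emph{maximal cone} is its dual
$\Omega^+=\{y\in\g\mid\beta(y,\Omega^-)\sge0\}$. For $x\in\Omega^-$, let $F(x)$
be the smallest face of $\Omega^-$ containing $x$.

\begin{lemma}\label{lem:basic}
\textup{(i)} If $x=x_j+\dots+x_m\in\Omega^\pm$ in the grading of a tripotent
$e$, then the outer components $x_j$ and $x_m$ lie in $\Omega^\pm$.

\textup{(ii)} If $x\in\Omega^-$, $y\in\Omega^+$ and $\beta(x,y)=0$, then
$[x,y]=0$.
\end{lemma}

\begin{proof}
(i) They are the limits of positive multiples of $\exp(s\xi_e)x$ as
$s\to\mp\infty$. (ii) The function $g\mapsto\beta(gx,y)$ is minimal at $g=1$,
so $\beta(\g,[x,y])=0$.
\end{proof}

\begin{proposition}\label{prop:cone}
We have $\Omega^-=\cone\{X_e\mid e\text{ primitive}\}$, and $h_Z$ is an interior
point. The set $\Omega^+\cap\ger k$ consists of the positive derivations.
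Moreover, $\Omega^-\subset\Omega^+$, and $\beta(h_Z,\cdot)>0$ on
$\Omega^-\setminus0$.
\end{proposition}

\begin{proof}
Let $C$ be the convex cone generated by the $X_e$, $e$ primitive. These form a
compact set on which $\beta(h_Z,\cdot)=1$, so $C$ is closed. By
Lemma~\ref{lem:top}, $\g^e[2]=\R X_e$. Hence \eqref{eq:horo} gives
$GX_e\subset\R_{>0}KX_e$, and $C$ is invariant. It spans a non-zero ideal, so it
has an interior point, whose $K$-average is a positive multiple of $h_Z$.
Therefore $\Omega^-\subset C$. Equality follows from \eqref{eq:h} and
Lemma~\ref{lem:basic}(i).

By \eqref{eq:pairing}, positive derivations lie in $\Omega^+$. In particular
$h_Z$ does, and so $\Omega^-\subset\Omega^+$. Conversely, let
$\eta\in\Omega^+\cap\ger k$, and let $\lambda$ be the least eigenvalue of
$-i\eta$. The extremal subtriple $\ker(\eta-\lambda h_Z)$ contains a primitive
tripotent $e$, and $\lambda=\beta(\eta,X_e)\sge0$.
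\end{proof}

\subsection{Semi-simple faces}

For an extremal subtriple $I=\ker\eta$, with $\eta$ positive, put
$\Omega_I=\cone\{X_e\mid e\in I\text{ primitive}\}$. By
Proposition~\ref{prop:cone}, this is the minimal cone of $\g_I$, and it spans
$\g_I$. Using \eqref{eq:pairing}, we find
\begin{equation}\label{eq:omegaI}
\Omega_I=\Omega^-\cap\eta^\perp=F(h_I)\ .
\end{equation}
By Lemma~\ref{lem:inner}, $\Omega_I\subset\Omega_{I'}$ if and only if
$I\subset I'$.

\begin{proposition}\label{prop:semisimple}
The cone $\omega=\Omega^-\cap\ger t$ is polyhedral. For any
$\delta\in\Omega^-\cap\ger k$, there is an extremal subtriple $I$ such that
$F(\delta)=\Omega_I$.
\end{proposition}

\begin{proof}
Averaging over $T=\exp\ger t$ is the orthogonal projection onto $\ger t$, and
it maps $\Omega^-$ onto $\omega$. So the dual of $\omega$ in $\ger t$ is
$\Omega^+\cap\ger t$. This is defined by the inequalities $-i\alpha\sge0$ for
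the weights $\alpha$ of $Z$. Hence $\omega$ is polyhedral.

We may assume $\delta\in\ger t$. The face $F(\delta)\cap\ger t$ of $\omega$
equals $\omega\cap\eta^\perp$ for some positive $\eta\in\ger t$. Put
$I=\ker\eta$. Then $\Omega_I$ is a $T$-invariant face containing $\delta$. The
$T$-average of a point of $\Omega_I^\circ$ lies both in $\Omega_I^\circ$ and in
$\omega\cap\eta^\perp\subset F(\delta)$. Thus $F(\delta)=\Omega_I$.
\end{proof}

So the extremal subtriples correspond to the faces generated by elements of
$\ger k$. Since faces of faces are faces, \emph{the extremal subtriples of an
extremal subtriple $Y$ are exactly those of $Z$ which lie in $Y$}.

\subsection{Principal faces}

For a tripotent $e$, put $\Omega_1(e)=\cone\{X_d\mid d\sle e\}$. This cone
spans $\g^e[2]$ by Lemma~\ref{lem:top}. It lies in $F(X_e)$, because
$X_e=X_d+X_{e-d}$.

\begin{proposition}\label{prop:principal}
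For any tripotent $e$, we have
\[
\Omega^\pm\cap\ger q^e=\Omega^\pm\cap X_e^\perp\ ,\quad
\Omega^-\cap\g^e[0]=\Omega_{Z_0(e)}\ ,\quad
\Omega^-\cap\g^e[2]=\Omega_1(e)\ .
\]
\end{proposition}

\begin{proof}
We have $\ger q^e\perp X_e$ by degree. Conversely,
$\Omega^\pm\cap X_e^\perp$ centralises $X_e$ by Lemma~\ref{lem:basic}(ii), so
it lies in $\ger q^e$. Next, $\g^e[0]$ is orthogonal to $X_e+X_{-e}=2t_e$, and
it contains $\g_{Z_0(e)}$ by \eqref{eq:peirce}. So \eqref{eq:omegaI} gives the
second equation. Finally, if $x=\sum\lambda_jX_{e_j}\in\g^e[2]$ lies in
$\Omega^-$, then $\lambda_j=\beta(t_{e_j},x)\sge0$.
\end{proof}

In the \emph{principal face} $\Omega^-\cap\ger q^e$, the component of degree
one can be removed by completing a square.

\begin{lemma}\label{lem:square}
For any $x\in\Omega^-\cap\ger q^e$, we have $x_0\in\Omega_{Z_0(e)}$, and there
is $u\in\g^e[1]$ such that $\exp(u)x\in x_0+\Omega_1(e)$.
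\end{lemma}

\begin{proof}
For $u\in\g^e[1]$, the components of $\exp(u)x$ in degrees $0,1,2$ are
\begin{equation}\label{eq:conj}
x_0\ ,\quad x_1+[u,x_0]\ ,\quad x_2+[u,x_1]+\tfrac12[u,[u,x_0]]\ .
\end{equation}
The first lies in $\Omega_{Z_0(e)}$ and the last in $\Omega_1(e)$, by
Lemma~\ref{lem:basic}(i) and Proposition~\ref{prop:principal}. The polynomial
$q(u)=\beta(\exp(u)x,X_{-e})$ is non-negative and of degree at most two, so it
attains its minimum at some $u$. Since $[x_0,X_{-e}]=0$, the form
$\beta([v,[w,x_0]],X_{-e})$ is symmetric in $v,w$. Therefore
\[
0=q'(u)v=\beta\bigl([v,x_1+[u,x_0]],X_{-e}\bigr)
=\beta\bigl(v,[x_1+[u,x_0],X_{-e}]\bigr)
\]
for all $v\in\g^e[1]$. Now $\beta$ pairs $\g^e[1]$ and $\g^e[-1]$
non-degenerately, and $\ad X_{-e}$ is injective on $\g^e[1]$. Hence
$x_1+[u,x_0]=0$.
\end{proof}

\section{Classification of the faces}

\subsection{Standard faces}

\begin{definition}
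Let $c$ be a tripotent and $I\subset Z_0(c)$ an extremal subtriple. The
associated \emph{standard face} is
\[
\Phi_{c,I}=\{x\in\Omega^-\cap\ger q^c\mid x_0\in\Omega_I\}\ .
\]
\end{definition}

\begin{proposition}\label{prop:standard}
The set $\Phi_{c,I}$ is a face of $\Omega^-$. For any
$\delta\in\Omega_I^\circ$,
\[
\Phi_{c,I}=\exp(\g^c[1])\bigl(\Omega_I+\Omega_1(c)\bigr)=F(\delta+X_c)\ .
\]
Its span is the subalgebra
$\g_I\ltimes\bigl([\g_I,\g^c[1]]\oplus\g^c[2]\bigr)$.
\end{proposition}

\begin{proof}
The linear map $x\mapsto x_0$ sends the face $\Omega^-\cap\ger q^c$ into
$\Omega^-$, so the preimage $\Phi_{c,I}$ of the face $\Omega_I$ is a face. The
first equation follows from Lemma~\ref{lem:square}. Let $a\in\Omega_I$,
$b\in\Omega_1(c)$ and $u\in\g^c[1]$. By \eqref{eq:conj},
\[
x^\pm=\exp(\pm u)(a+b)=a\pm[u,a]+b'
\]
with the same $b'\in\Omega_1(c)$ for both signs. This gives the span. Moreover,
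$x^++x^-\in\Omega_I+\Omega_1(c)\subset F(\delta+X_c)$, so
$x^+\in F(\delta+X_c)$. As $\delta+X_c\in\Phi_{c,I}$, the second equation
follows.
\end{proof}

\begin{proposition}\label{prop:conj}
Write $g\in G$ as $k\exp p\exp n$ with $k\in K$, $p\in\ger p^c$,
$n\in\ger h^c$. Then $g\Phi_{c,I}=\Phi_{c',I'}$ if and only if $kc=c'$,
$kI=I'$, and $[p,\g_I]\subset\g_I$.
\end{proposition}

\begin{proof}
Since $\exp n$ preserves $\Phi=\Phi_{c,I}$, and
$k^{-1}\Phi_{c',I'}=\Phi_{k^{-1}c',k^{-1}I'}$, we may assume $g=\exp p$. Then
$g$ preserves the grading of $c$. If $p$ normalises $\g_I$, then $g$ preserves
$\Omega_I=\Omega^-\cap\g_I$, and hence $\Phi$.

Conversely, let $g\Phi=\Phi_{c',I'}$. For $x,y\in\Phi$, we have
$\beta(x,y)=\beta(x_0,y_0)$, and $\beta(x_0,h_I)>0$ unless $x_0=0$. So
$\Phi\cap\Phi^\perp=\Omega_1(c)$. Taking spans, we get
$\g^{c'}[2]=g\g^c[2]=\g^c[2]$. By \eqref{eq:h}, the projection of $2h_Z$ onto
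this space, for the inner product of $\g$, equals both $X_c$ and $X_{c'}$.
Hence $c=c'$, and in degree zero we find $g\g_I=\g_{I'}$. Applying $\vartheta$
gives $g^{-1}\g_I=\g_{I'}$, so $\Ad(g^2)$ preserves $\g_I$. The symmetric
operator $\ad p$ is a polynomial in $\Ad(g^2)=\exp(2\ad p)$. Thus it preserves
$\g_I$, and $I=I'$.
\end{proof}

\subsection{The normal form, and exhaustion of the faces}

\begin{proposition}\label{prop:normal}
Every $x\in\Omega^-$ is $G$-conjugate to an element $\delta+X_c$, where $c$ is
a tripotent and $\delta\in\Omega_{Z_0(c)}\cap\ger k$.
\end{proposition}

\begin{proof}
Choose a tripotent $e$ (possibly zero) of the largest rank such that $\ger q^e$
contains a conjugate of $x$, and put $Y=Z_0(e)$. By Lemma~\ref{lem:square}, we
may assume that $x=x_0+x_2$ with $x_0\in\Omega_Y$ and $x_2\in\Omega_1(e)$.

For every primitive $d\in Y$, we have $x\notin\ger q^{e+d}$ by the choice of
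$e$. Proposition~\ref{prop:principal} then gives
\[
\beta(x_0,X_d)=\beta(x,X_{e+d})>0\ .
\]
Hence $\beta(x_0,\cdot)$ is a proper non-negative function on $\Omega_Y$. The
orbit $G_Yh_Y\subset\Omega_Y$ is closed, as $h_Y$ is semi-simple
\cite[Proposition~1.3.5.5]{War}, so the function has a minimum on it. The group
$G_Y$ preserves the grading of $e$. After conjugating $x$ by an element of
$G_Y$, we may therefore assume that the minimum is attained at $h_Y$. Then
$\beta(x_0,[\g_Y,h_Y])=0$, so $[x_0,h_Y]=0$, that is, $x_0\in\ger k$.

By Lemma~\ref{lem:top}, $x_2=\sum_{j=1}^\ell\lambda_jX_{c_j}$ with
$\lambda_j>0$ and orthogonal primitive $c_j\sle e$. The element
$\exp(s\xi_{c_j})$ multiplies $X_{c_j}$ by $\exp(2s)$. By \eqref{eq:peirce}, it
fixes $x_0$ and the other summands. So we can make all $\lambda_j$ equal to
$1$, and take $\delta=x_0$ and $c=\sum c_j$.
\end{proof}

We can now state the classification. Fix tripotents $c^0,\dots,c^r$ with
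$\rk c^\ell=\ell$.

\begin{theorem}\label{th:main}
\textup{(i)} Every face of $\Omega^-$ is $G$-conjugate to a standard face.

\textup{(ii)} Two standard faces are $G$-conjugate if and only if they are
$K$-conjugate, if and only if their pairs $(c,I)$ are $K$-conjugate. The
conjugacy classes of faces correspond bijectively to the pairs $(\ell,J)$,
where $0\sle\ell\sle r$ and $J$ is an admissible subdiagram for the triple
$Z_0(c^\ell)$. \textup(For $\ell=r$, only $J=\varnothing$ occurs.\textup)

\textup{(iii)} The face $\Phi_{c,I}$ is exposed if and only if
$I=Y\cap Z_0(c)$ for some extremal subtriple $Y$ containing $c$.
\end{theorem}

\begin{proof}
(i) Any face is of the form $F(x)$, and by Proposition~\ref{prop:normal} we may
assume $x=\delta+X_c$. By Proposition~\ref{prop:semisimple},
$F(\delta)=\Omega_I$, and $I\subset Z_0(c)$ since $\delta\in\Omega_{Z_0(c)}$.
By Proposition~\ref{prop:standard}, $F(x)=\Phi_{c,I}$.

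(ii) The first claim follows from Proposition~\ref{prop:conj}. Up to $K$, we
have $c=c^\ell$ for a unique $\ell$. The stabiliser $K^c$ contains
$\exp(\ger k\cap\g_{Z_0(c)})$. It lies in the centraliser of $t_c$ in $K$,
which is connected. So its image in the automorphism group of $Z_0(c)$ is
exactly the identity component. Now apply Proposition~\ref{prop:dynkin} to
$Z_0(c)$.

(iii) Let $Y=\ker\eta$ be as stated, with $\eta$ positive. Then
$\eta\in\g^c[0]$, so $\Omega^-\cap(X_c+\eta)^\perp$ consists of the
$x\in\Omega^-\cap\ger q^c$ such that
$x_0\in\Omega_{Z_0(c)}\cap\eta^\perp=\Omega_I$. This is $\Phi_{c,I}$.

Conversely, let $\Phi_{c,I}=\Omega^-\cap y^\perp$ with $y\in\Omega^+$. Since
$y\perp X_c$, we have $y\in\ger q^c$ and $y_0\in\Omega^+$. Moreover,
$\Omega_{Z_0(c)}\cap y_0^\perp=\Omega_{Z_0(c)}\cap y^\perp=\Omega_I$. The sets
$\Omega^+$, $\g^c[0]$, $\Omega_{Z_0(c)}$ and $\Omega_I$ are $\vartheta$-stable.
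So $\eta=y_0+\vartheta y_0$ is a positive derivation with $\eta c=0$ and
$\Omega_{Z_0(c)}\cap\eta^\perp=\Omega_I$. By \eqref{eq:omegaI},
$I=\ker(\eta+t_c)=\ker\eta\cap Z_0(c)$.
\end{proof}

\subsection{The faces attached to pairs of tripotents}

For tripotents $c\sle e$, the face $F^-_{e,c}$ of \cite{All} is the one
generated by $\Omega_{Z_0(e)}+\Omega_1(c)$. In other words,
$F^-_{e,c}=\Phi_{c,Z_0(e)}$.\footnote{This is how it is used in
\cite[\S\S\,3.3--3.4]{All}. It is also written there as the intersection of the
principal faces of $e$ and $c$, which would give only $\Phi_{e,Z_0(e)}$. The
counterexamples below apply to either reading.} We compare these faces with the
full list.

\begin{example}\label{ex:ball}
Let $D$ be the unit ball of $\C^2$, so that $\g=\ger{su}(2,1)$ and
$\ger k=\ger u(2)$. The non-zero tripotents are the unit vectors, and
$Z_0(e)=0$ for each of them. Thus the $F^-_{e,c}$ are $0$, the rays
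$\R_{\sge0}X_e$, and $\Omega^-$. Their dimensions are $0$, $1$ and $8$. But for
$\eta=\mathrm{diag}(0,i)$ and $e=(z_1,z_2)$, we have $\beta(\eta,X_e)=|z_2|^2$.
So $\eta$ exposes the face $\cone\{X_{(z,0)}\mid|z|=1\}$, which is the light
cone of $\ger{su}(1,1)$ and has dimension $3$.

The gap is in the determination of the Levi complements in
\cite[\S\,3.2]{All}. There, the subtriple attached to a face is inferred to be
a Peirce $0$-space from its simplicity. Here, that subtriple is $\C\times0$.
\end{example}

\begin{corollary}\label{cor:pairs}
The faces $F^-_{e,c}$ are exposed. Two of them are conjugate, under $G$ or
under $K$, if and only if they have the same pair $(\rk e,\rk c)$. They
represent all conjugacy classes of faces if and only if
$\g\cong\ger{sp}(2r,\R)$.
\end{corollary}

\begin{proof}
For exposedness, take $Y=Z_0(e-c)$. The second claim holds because $Z_0(e)$ has
rank $r-\rk e$, and $K$ is transitive on the pairs $c\sle e$ of given ranks. So
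the $F^-_{e,c}$ account for $r-\ell+1$ classes with $\rk c=\ell$. For $\ell=0$,
there are at least $|\Pi|+1$ classes in all. Since $r$ is the real rank of
$\g$, completeness forces $\g$ to be split, and the only split Hermitian
algebras are the $\ger{sp}(2r,\R)$. For these, the diagram of $Z_0(c^\ell)$ is
a chain of $r-\ell$ nodes ending in $\alpha_0$, which has exactly $r-\ell+1$
admissible subdiagrams.
\end{proof}

\begin{corollary}\label{cor:exposed}
All faces of $\Omega^-$ are exposed if $\g$ is $\ger{su}(p,q)$,
$\ger{sp}(2r,\R)$ or $\ger{so}(2,n)$. There are non-exposed faces in the
remaining cases $\ger{so}^*(2n)$ \textup($n\sge5$\textup), $\ger e_{6(-14)}$
and $\ger e_{7(-25)}$.
\end{corollary}

\begin{proof}
The face $\Phi_{c,I}$ is exposed if $c=0$, $I=0$ or $I=Z_0(c)$, by
\eqref{eq:omegaI} and Corollary~\ref{cor:pairs}. This settles $\ger{so}(2,n)$,
where $\dim Z_0(c)\sle1$ for $c\neq0$. For rectangular or symmetric matrices,
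Theorem~\ref{th:main}(ii) lets us assume that $c=\mathrm{diag}(1_\ell,0)$, and
that $I$ is the $a\times b$ block which follows $1_\ell$ on the diagonal, with
$a=b$ in the symmetric case. Take for $Y$ the upper left block of size
$(\ell+a)\times(\ell+b)$.

Now let $\g$ be $\ger{so}^*(10)$, $\ger e_{6(-14)}$ or $\ger e_{7(-25)}$, and
let $c$ be primitive. The diagram is $D_5$ with $\alpha_0$ a spin node, or
$E_6$ or $E_7$ with $\alpha_0$ at the end of a longest arm. A proper non-empty
admissible subdiagram is either a chain ending in $\alpha_0$, which gives a
triple of rank one, or the marked diagram of $\ger{so}(2,6)$, $\ger{so}(2,8)$,
$\ger{so}(2,10)$, respectively. Hence $\dim(Y\cap Z_0(c))\sle1$ for every
proper extremal $Y\ni c$. On the other hand, $Z_0(c)$ has dimension $3$, $5$,
$10$ and diagram $A_3$, $A_5$, $D_6$, respectively. Its admissible subdiagram
$A_2$ gives an extremal subtriple $I$ of dimension $2$. By
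Theorem~\ref{th:main}(iii), $\Phi_{c,I}$ is not exposed. Finally, for $n>5$,
the minimal cone of $\ger{so}^*(10)$ is a face of that of $\ger{so}^*(2n)$, and
a face which is not exposed in the former is not exposed in the latter.
\end{proof}

\begin{remark}
Unless $D$ is the disc, conjugation cannot be omitted from
Theorem~\ref{th:main}(i). Indeed, there is then an extremal $I\neq0,Z$, and
some $p\in\ger p$ fails to normalise $\g_I$, as $\g$ is simple. By
Proposition~\ref{prop:conj}, the face $\exp(p)\Omega_I$ is not standard.
\end{remark}

\section{The stratification of the cone and of the semigroup}

\subsection{The strata of the minimal cone}

By Theorem~\ref{th:main}, $\Omega^-$ is the disjoint union of finitely many
\emph{strata} $\Sigma_{c,I}=G\Phi_{c,I}^\circ$, one for each pair $(\ell,J)$.
This is not the decomposition into $K$-orbit types: the open stratum contains
the fixed point $h_Z$, as well as points which are not fixed.

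Fix $(c,I)$, and let $K^{c,I}$ be its stabiliser in $K$. Put
$\ger m=\{p\in\ger p^c\mid[p,\g_I]\subset\g_I\}$, and let $\ger v$ be the
orthogonal complement of $\ger m$ in $\ger p^c$.

\begin{theorem}\label{th:cone-strata}
The map
\[
K\times_{K^{c,I}}(\ger v\times\Phi_{c,I}^\circ)\to\Sigma_{c,I}:
[k,v,z]\mapsto k\exp(v)z
\]
is a $K$-equivariant homeomorphism. Thus $\Sigma_{c,I}$ is a $K$-equivariant
fibre bundle over $K/K^{c,I}$, and it is $K$-equivariantly homotopy equivalent
to its base.
\end{theorem}

For the \emph{proof}, we must know that $F(x)$ varies continuously along a
stratum.

\begin{lemma}\label{lem:continuous}
If $x_n\to x$ in $\Sigma_{c,I}$, then there are $g_n\to1$ in $G$ such that
$F(x_n)=g_nF(x)$ for all large $n$.
\end{lemma}

\begin{proof}
By the proof of Theorem~\ref{th:main}(i) and Proposition~\ref{prop:conj}, each
point of $\Sigma_{c,I}$ is conjugate to some $\delta+X_c$ with
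$\delta\in\Omega_I^\circ\cap\ger k$. This sum is a Jordan decomposition. Assume
$x=\delta+X_c$, and let $L$ be the connected centraliser of $\delta$, with Lie
algebra $\ger l$. As $\ad x$ is invertible on $[\delta,\g]$, the action map
$G\times\ger l\to\g$ is a submersion at $(1,x)$. So we may assume
$x_n\in\ger l$. Write $x_n=s_n+\nu_n$ for the Jordan decomposition. Both terms
lie in $\ger l$, the element $s_n\in G\Omega_I^\circ$ is elliptic, and
$\nu_n\in GX_c$.

Choose $\ger t\ni\delta$, and an $L$-conjugate $s_n'\in\ger t$ of $s_n$. Since
$s_n-\delta$ is the semi-simple part of $x_n-\delta$,
\[
\beta(s_n'-\delta,s_n'-\delta)=\beta(x_n-\delta,x_n-\delta)
\to\beta(X_c,X_c)=0\ .
\]
Thus $s_n'\to\delta$ in the polyhedral cone $\omega$. The faces of $\omega$
which miss $\delta$ have a closed union. Hence for large $n$, we have
$\delta\in F(s_n')$, and so $\delta\in F(s_n)$. Comparing dimensions, we obtain
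$F(s_n)=F(\delta)=\Omega_I$.

Put $Y=\ker\delta$. An element of $\Omega^-$ which is orthogonal to one point
of $\Omega_I^\circ$ is orthogonal to $\Omega_I$. As $\nu_n\perp s_n$ and
$X_c\perp\delta$, it follows from \eqref{eq:omegaI} that
$\nu_n,X_c\in\Omega_Y$, and that $\g_Y\perp\g_I$. So the sum $\g_I+\g_Y$ is
direct, and $x_n\to x$ implies $\nu_n\to X_c$.

We finish with a tangent space argument going back to Richardson \cite{Ric}.
The adjoint orbit $GX_c$ is an embedded submanifold of $\g$. Its intersection
with $\ger l$ is the fixed point set of the compact torus
$\overline{\exp\R\delta}$. This is a submanifold, whose tangent space at $X_c$
is $[\g,X_c]\cap\ger l=[\ger l,X_c]$. Hence $\nu_n=g_nX_c$ for large $n$, with
$g_n\to1$ in $L$. Therefore $F(x_n)=F(\delta+\nu_n)=g_nF(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cone-strata}]
By Proposition~\ref{prop:conj}, the stabiliser of $\Phi=\Phi_{c,I}$ is the
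closed subgroup $N=K^{c,I}\exp\ger m\exp\ger h^c$. Distinct faces have disjoint
relative interiors, so $G\times_N\Phi^\circ\to\Sigma_{c,I}$ is a continuous
bijection. The induced map $\Sigma_{c,I}\to G/N$ is continuous by
Lemma~\ref{lem:continuous}. Since $G\to G/N$ has local sections, the bijection
is a homeomorphism.

The space $\ger m$ is a Lie triple system. Mostow's decomposition
\cite{Mos,Kob}, for the reductive group $K^c\exp\ger p^c$, states that
$(k,v,m)\mapsto k\exp v\exp m$ maps $K^c\times\ger v\times\ger m$
homeomorphically onto this group. Together with \eqref{eq:horo}, it gives
$G\cong K\times\ger v\times\ger m\times\ger h^c$. Hence
$G/N\cong K\times_{K^{c,I}}\ger v$, and the first claim follows. The convex
fibre contracts linearly onto the $K^{c,I}$-fixed point $(0,h_I+X_c)$.
\end{proof}

\subsection{The strata of the minimal Ol'shanski\u\i{} semigroup}

Let $G_\C\supset G$ be the adjoint group of $\g_\C$. By the polar decomposition
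theorem \cite{Ols}, \cite[\S\,XI.1]{Neeb}, the set $\Gamma=G\exp i\Omega^-$ is a
closed subsemigroup of $G_\C$, and $(g,x)\mapsto g\exp ix$ is a homeomorphism
$G\times\Omega^-\to\Gamma$. We let $K$ act on $G$ and $\Gamma$ by conjugation.

\begin{theorem}\label{th:semigroup}
Two of the sets $G\exp i\Phi_{c,I}$ are conjugate, under $G$ or under $K$, if
and only if they belong to the same pair $(\ell,J)$. The semigroup $\Gamma$ is
the disjoint union, over these pairs, of the $G$-biinvariant strata
\[
\Gamma_{c,I}=G\exp i\Sigma_{c,I}\cong
K\times_{K^{c,I}}(G\times\ger v\times\Phi_{c,I}^\circ)\ .
\]
Each stratum is a $K$-equivariant fibre bundle over $K/K^{c,I}$, and it is
$K$-equivariantly homotopy equivalent to $K\times K/K^{c,I}$.
\end{theorem}

\begin{proof}
The polar decomposition is equivariant for conjugation by $G$, and the Cartan
decomposition retracts $G$ onto $K$, equivariantly for $K$. Now apply
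Theorems~\ref{th:main} and \ref{th:cone-strata}.
\end{proof}

\end{document}
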